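\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\srf}{\mathrm{SRF}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The resolution limit of\\ matrix exponential time-series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The frequencies of a scalar time-series of length $L$ can be estimated stably only if they are not too crowded, whereas an $N\times N$ matrix exponential time-series with $N$ frequencies needs no spectral gap at all. Here, we determine the resolution of $m\times n$ matrix time-series with any number of frequencies. We prove a sharp transition at a density of $mn/(m+n)$ frequencies per Rayleigh cell $2\pi/L$. Above it, the Cram\'er--Rao bound for the complex poles is exponentially large, however the channels are chosen. Below it, with at least polylogarithmically many random channels, a polynomial-time algorithm attains the error $\tilde O(\sigma\sqrt{m+n}\,L^{-3/2})$ at noise level $\sigma$ without any separation condition. For a cluster of $N$ frequencies and generic channels, the exponent of the super-resolution factor is exactly $\lceil N/m\rceil+\lceil N/n\rceil-2$. These results rest on a theory that covers arbitrary linear systems, including non-normal and defective ones. We express the Cram\'er--Rao bound of a weakly damped pole through the system Gramians, and we show that the algorithm is optimal on each individual signal. Under bounded noise, both statements lose only universal constants and a factor of three in the length of the time-series.
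\end{abstract}

\begin{IEEEkeywords}
Super-resolution, matrix time-series, Cram\'er--Rao bound, instance optimality, matrix pencil, pseudospectra, phase transition.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{R}{ecovering} frequencies from finitely many noisy samples is a basic step in spectroscopy, array processing and system identification. With $L$ samples, the natural unit of frequency is the \emph{Rayleigh cell} of width $2\pi/L$. For scalar signals its role is well understood. Frequencies more than two cells apart can be recovered stably, while at smaller spacings exponentially weak noise can be fatal~\cite{moitra}. For separated frequencies the error under random noise decays as $L^{-3/2}$~\cite{rife,ding,gmusic}. A cluster of $N$ frequencies with spacing $\Delta$ amplifies the noise by $\srf^{2N-2}$, where $\srf=1/(\Delta L)$ is the \emph{super-resolution factor}~\cite{bgy}, and ESPRIT attains this exponent~\cite{llf,huang}.

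Many experiments record a matrix at each time step, with one row per sensor and one column per initial condition. The data then take the form
\begin{equation}\label{eq:model}
y[\ell]=x[\ell]+\eta[\ell],\quad x[\ell]=AT^\ell B,\quad 0\le\ell<L,
\end{equation}
with unknown $A\in\mathbb C^{m\times N}$, $T\in\mathbb C^{N\times N}$ and $B\in\mathbb C^{N\times n}$, known order $N$, and noise $\eta$. The task is to estimate the eigenvalues of $T$, also called \emph{poles}. Fuksa, Eisert and Roth~\cite{fer} studied the case $m=n=N$ with unitary $A$, $T$ and $B$. They proved guarantees for the genESPRIT algorithm of ref.~\cite{hangleiter} that do not depend on the spectral spacing, and they left open the true Cram\'er--Rao bound, non-unitary $A$ and $B$, and complex spectra.

Their result shows that matrix structure can remove the resolution limit, but it uses as many rows and columns as there are frequencies in the whole spectrum. The question behind it is \emph{how much resolution a given number of rows and columns provides}.

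Partial answers are known. If $m=1$ and $B$ has full row rank, the cluster exponent drops to $N-1$~\cite{lzgl,huang}. In the filter diagonalisation literature it is a rule of thumb, based on counting unknowns, that an $m\times m$ cross-correlation signal can be $m$ times shorter than a scalar one~\cite{main,mandelshtam}. For the linear problem with known frequencies, a vectorial Ingham--Beurling theorem gives a necessary density condition~\cite{bkm}. For real poles, Sun, Li and Mo~\cite{sun} show that subspace methods are ill-conditioned once $N/\min(m,n)$ is large, but their lower bound for general estimators is governed by $N/(mn)$. More broadly, lower bounds for partially observed systems have lacked a transparent expression in terms of Gramians~\cite{tsiamis}.

In this work we answer the question in three steps.
\begin{enumerate}
\item For every system, we determine the Cram\'er--Rao bound of each simple pole near the unit circle, up to a factor of four and a factor of three in $L$ (Theorem~\ref{thm:crb}).
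\item We give a polynomial-time algorithm whose output consists only of poles of systems that cannot be told apart from the true one at a comparable noise level (Theorem~\ref{thm:opt}). The constants are independent of $N$, of the spectral spacing and of the Jordan structure.
\item We deduce the resolution limit. The critical density is
\begin{equation}
D_*=\frac{mn}{m+n}
\end{equation}
frequencies per Rayleigh cell (Theorem~\ref{thm:density}), and the generic cluster exponent is $\lceil N/m\rceil+\lceil N/n\rceil-2$ (Theorem~\ref{thm:cluster}).
\end{enumerate}
The density $D_*$ equals $\frac12$ for scalar data, and for $m=n$ it confirms the rule of thumb above. The exponent has $2N-2$, $N-1$ and the value $0$ of ref.~\cite{fer} as its extreme cases.

Several ingredients are borrowed. The algorithm is a matrix pencil method~\cite{hua} applied in narrow frequency windows, as in filter diagonalisation~\cite{wall}, and one of its filters is a long shift, as in decimation~\cite{decimation}. Pseudospectra and their description by rank-one perturbations are classical~\cite{trefethen}, and the sensitivity of Hankel and Loewner pencils is studied in refs.~\cite{bgl,embree}. Our benchmark is a modulus of continuity in the sense of refs.~\cite{donoho,bgy}. The density bound combines Landau's counting method~\cite{landau} with a quantitative version of the theory of observability indices~\cite{kailath}.

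After fixing notation in Section~\ref{sec:notation}, we derive lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:guarantees} its guarantees. The resolution limits are stated in Section~\ref{sec:limits} and proven in the appendices.

\section{Notation}\label{sec:notation}

We write $[k]=\{0,\dots,k-1\}$, and $\|\cdot\|$ for the Euclidean and operator norms. For a time-series, $\|x\|_2^2=\sum_{\ell\in[L]}\|x[\ell]\|_F^2$. The $N$-th largest singular value of $X$ is $s_N(X)$, its pseudoinverse is $X^+$, and $d_H$ is the Hausdorff distance. The maximum modulus of a polynomial $h$ on the unit circle is $\|h\|_{\mathbb T}$, and $\mathbb A_\tau=\{z:||z|-1|\le1/\tau\}$.

The observability and controllability matrices are
\[
\cO_P=\begin{bmatrix}A\\ \vdots\\ AT^{P-1}\end{bmatrix},\qquad
\cC_Q=\begin{bmatrix}B&\cdots&T^{Q-1}B\end{bmatrix}.
\]
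Throughout, $P,Q\ge1$ and $\tau\ge2$ are integers whose sum is at most the number of samples. For $h(\xi)=\sum_{k\le\tau}h_k\xi^k$, the \emph{filtered Hankel matrix} $\cH_h(y)$ has the blocks $\sum_kh_k\,y[p+q+k]$ with $p\in[P]$, $q\in[Q]$. Thus
\begin{equation}\label{eq:factor}
\cH_h(x)=\cO_P\,h(T)\,\cC_Q .
\end{equation}
We define $\chi_{P,Q}=s_N(\cO_P\cC_Q)$ and the \emph{Hankel pseudospectrum}
\[
\Lambda_{P,Q}(t)=\{z\in\mathbb C:\ s_N(\cO_P(T-z)\cC_Q)\le t\}.
\]

Suppose that $\cO$ and $\cC$ have rank $N$. For invertible $S$ we have $(\cO S\cC)^+=\cC^+S^{-1}\cO^+$, so
\begin{equation}\label{eq:dual}
\frac1{s_N(\cO S\cC)}=\max_{v,w\ne0}\frac{|w^\dag S^{-1}v|}{\|\cO v\|\,\|w^\dag\cC\|}.
\end{equation}
Moreover, for any $X$ with $N$ columns,
\begin{equation}\label{eq:primal}
s_N(X\cC)=\min_{v\neq0}\|Xv\|/\|\cC^+v\|.
\end{equation}
If $T$ is diagonal and $\Sigma=s_N(\cO_P)s_N(\cC_Q)$, then
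\begin{equation}\label{eq:diag}
\chi_{P,Q}\ge\Sigma,\qquad \dist(z,\spec T)\le t/\Sigma\ \text{ on }\Lambda_{P,Q}(t).
\end{equation}

\section{Lower bounds on spectral estimation}\label{sec:lower}

Let the entries of $\eta$ be i.i.d.\ circular complex Gaussians of variance $\sigma^2$. Let $z$ be a simple eigenvalue of $T$ with right and left eigenvectors $r$ and $l$, normalised by $l^\dag r=1$. A variation $(\dot A,\dot T,\dot B)$ changes the signal by $\dot x$ and the pole by $\dot z=l^\dag\dot Tr$. With all of $A$, $T$ and $B$ unknown, the Cram\'er--Rao bound on the variance of unbiased estimates of $z$ is $\sigma^2\gamma_L(z)^2$, where
\[
\gamma_L(z)=\sup_{\dot z\ne0}\ |\dot z|/\|\dot x\|_2 .
\]
We compare it with the Gramian expression
\[
\kappa_{P,Q}(z)=\sqrt{l^\dag(\cO_P^\dag\cO_P)^{-1}l\cdot r^\dag(\cC_Q\cC_Q^\dag)^{-1}r}.
\]

\begin{theorem}[The Cram\'er--Rao bound of a pole]\label{thm:crb}
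Let $z\in\mathbb A_\tau$ be a simple eigenvalue of $T$, and let $\cO_P$ and $\cC_Q$ have rank $N$, with $P+Q+\tau\le L$. Then
\begin{equation}\label{eq:crb}
\frac{\kappa_{L,L}(z)}{\sqrt L}\le\gamma_L(z)\le\frac{4\sqrt{\min(P,Q)}}{\tau}\,\kappa_{P,Q}(z).
\end{equation}
In particular, $\frac14\gamma_{3L}(z)\le\kappa_{L,L}(z)/\sqrt L\le\gamma_L(z)$ for $z\in\mathbb A_L$, whenever $\cO_L$ and $\cC_L$ have rank $N$.
\end{theorem}

\begin{proof}
Take $\dot T=vw^\dag$ and $\dot A=\dot B=0$. Then
\begin{equation}\label{eq:conv}
\dot x[\ell]=\sum_{p+q=\ell-1}(AT^pv)(w^\dag T^qB),
\end{equation}
so $\|\dot x[\ell]\|_F\le\|\cO_Lv\|\|w^\dag\cC_L\|$ by the Cauchy--Schwarz inequality. Hence, without any rank assumption,
\begin{equation}\label{eq:rankone}
\gamma_L(z)\ge\frac{|l^\dag v|\,|w^\dag r|}{\sqrt L\,\|\cO_Lv\|\,\|w^\dag\cC_L\|}.
\end{equation}
Maximising over $v$ and $w$ gives the lower bound.

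For the upper bound, set $a^\dag=l^\dag\cO_P^+$ and $b=\cC_Q^+r$. Then $a^\dag\cO_P=l^\dag$, $\cC_Qb=r$ and $\|a\|\|b\|=\kappa_{P,Q}(z)$. The polynomial $h(\xi)=\frac z\tau((\xi/z)^\tau-1)$ satisfies $h(z)=0$, $h'(z)=1$ and $\|h\|_{\mathbb T}\le4/\tau$. Differentiate~\eqref{eq:factor} along an arbitrary variation. The terms containing $\dot\cO_P$ and $\dot\cC_Q$ drop out because $h(T)r=0$ and $l^\dag h(T)=0$, which leaves
\[
a^\dag\cH_h(\dot x)b=h'(z)\,l^\dag\dot Tr=\dot z .
\]
The left side is $\sum_\ell\tr(F_\ell\,\dot x[\ell])$, where, in terms of the blocks of $a$ and $b$,
\[
\sum_\ell F_\ell\xi^\ell=h(\xi)\Big(\sum_qb_q\xi^q\Big)\Big(\sum_pa_p^\dag\xi^p\Big).
\]
Bound the shorter of the last two factors uniformly on the unit circle and apply Parseval's identity to the other. This gives $\|F\|_2\le\|h\|_{\mathbb T}\sqrt{\min(P,Q)}\|a\|\|b\|$, and $|\dot z|\le\|F\|_2\|\dot x\|_2$ completes the proof.
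\end{proof}

The quantity $\gamma_L$ treats the damping of the poles as unknown. Knowing that they are undamped does not help in the worst case. Suppose that $x[\ell]=\sum_ka_kb_k^Te^{i\omega_k(\ell-\ell_0)}$ with $\ell_0=(L-1)/2$, distinct real $\omega_k$ and real vectors $a_k,b_k$. The isometry $\dot x[\ell]\mapsto\overline{\dot x[L-1-\ell]}$ maps variations to variations and conjugates every $\dot\omega_k$. Multiply a variation by a phase so that a chosen $\dot\omega_j$ is real, and average it with its image. This keeps $\dot\omega_j$, makes all $\dot\omega_k$ real and does not increase $\|\dot x\|_2$. For such signals $\gamma_L$ is therefore the same in the undamped model.

Near collisions, the Cram\'er--Rao bound only describes extremely weak noise, and at multiple poles it is undefined. We therefore also need a non-asymptotic benchmark. The \emph{ambiguity set} $\cA_L(\lambda)$ consists of the eigenvalues of all triples $(A',T',B')$ of order $N$ whose signal obeys $\|x'[\ell]-x[\ell]\|_F\le\lambda$ for $\ell\in[L]$. Its radius is
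\[
R_L(\lambda)=\sup_{z\in\cA_L(\lambda)}\dist(z,\spec T).
\]
If the noise is only known to be bounded by $\lambda$, any valid confidence region computed from $y=x$ must contain $\cA_L(\lambda)$. Likewise, every estimator has a worst-case Hausdorff error of at least $R_L(\lambda)/2$ over $x$ and these neighbours. Under Gaussian noise with $\sigma\ge\lambda\sqrt L$, the relative entropy between $x$ and a neighbour is at most one. By Pinsker's inequality, the same error bound then holds with probability at least $1/7$. Minimal triples are dense among those with a prescribed eigenvalue, so requiring the neighbours to be minimal costs only an arbitrarily small increase of $\lambda$.

\begin{theorem}[The Hankel pseudospectrum is unresolvable]\label{thm:amb}
Let $\lambda>0$ and $L'=\lceil L/2\rceil$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\chi_{L',L'}\ge L\lambda$;
\item[(b)] the spectral radius of $T$ is at most $1+1/L$, and $R_L(\lambda)<1/(7NL)$.
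\end{enumerate}
Then $\chi_{L,L}\ge L\lambda$ and $\Lambda_{L,L}(\lambda/2)\subseteq\cA_L(\lambda)$.
\end{theorem}

\begin{proof}
Call a pair $(v,w)$ \emph{small} if $\|\cO_Lv\|\|w^\dag\cC_L\|\le\lambda/2$, and \emph{tame} if $|w^\dag T^kv|\le1/(2L)$ for all $k\in[L]$.

\emph{Step 1: a small and tame pair has $\spec(T+vw^\dag)\subseteq\cA_L(\lambda)$.} Let $x'[\ell]=A(T+vw^\dag)^\ell B$ and $G=(1-\xi T)^{-1}$. As formal power series,
\[
\sum_\ell(x'[\ell]-x[\ell])\xi^\ell=\frac{\xi\,(AGv)(w^\dag GB)}{1-\xi\,w^\dag Gv}.
\]
The first $L$ coefficients of the numerator have Frobenius norm at most $\lambda/2$, as in~\eqref{eq:conv}. By tameness and a geometric series, the first $L$ coefficients of $(1-\xi w^\dag Gv)^{-1}$ have absolute sum at most $2$. Hence $\|x'[\ell]-x[\ell]\|_F\le\lambda$ for $\ell\in[L]$.

\emph{Step 2: every small pair is tame.} Under (a), write $k=k_1+k_2$ with $k_1,k_2\le L-L'$. By~\eqref{eq:dual} with $S=1$,
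\[
|w^\dag T^kv|\le\frac{\|\cO_{L'}T^{k_1}v\|\|w^\dag T^{k_2}\cC_{L'}\|}{\chi_{L',L'}}\le\frac1{2L}.
\]
Under (b), suppose that a small pair is not tame. Shrink $v$ until $\max_{k\in[L]}|w^\dag T^kv|=1/(2L)$, and let $\phi(z)=w^\dag(z-T)^{-1}v$. The union of the discs of radius $r_0=1/(7NL)$ around the eigenvalues has a boundary of length at most $2\pi Nr_0$. On it, $|z|^k\le e^{8/7}<7/2$. Cauchy's formula for $w^\dag T^kv$ gives $1/(2L)\le\frac72Nr_0\max|\phi|$, so $|\phi(z')|\ge1$ at some boundary point $z'$. The pair $(v/\phi(z'),w)$ is small and tame, and $z'$ is an eigenvalue of $T+vw^\dag/\phi(z')$. Step 1 now gives $R_L(\lambda)\ge r_0$, a contradiction.

\emph{Step 3.} Step 2 with $k=0$ shows, after rescaling, that $L\lambda|w^\dag v|\le\|\cO_Lv\|\|w^\dag\cC_L\|$ for all $v,w$. So both matrices have rank $N$, and $\chi_{L,L}\ge L\lambda$ by~\eqref{eq:dual}. If $z\in\Lambda_{L,L}(\lambda/2)$ is not an eigenvalue of $T$, then~\eqref{eq:dual} provides a small pair with $w^\dag(z-T)^{-1}v=1$. Thus $z\in\spec(T+vw^\dag)$, and Steps 1 and 2 apply.
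\end{proof}

\section{Local pencil algorithm}\label{sec:alg}

We cover $\mathbb A_\tau$ by the \emph{windows} $W_\zeta=\{z:|z-\zeta|\le2/\tau\}$, where $\zeta$ runs over the $7\tau$-th roots of unity. For a given $\zeta$, define the polynomials
\[
d(\xi)=\tau\Big(\frac\xi\zeta-1\Big),\quad f(\xi)=\frac1\tau\sum_{k\in[\tau]}\Big(\frac\xi\zeta\Big)^k,\quad g=\frac{f-1}{d}.
\]
As a polynomial in $\xi/\zeta$, $g$ has non-negative coefficients with sum below $\frac12$. Also $df=(\xi/\zeta)^\tau-1$. Therefore
\begin{equation}\label{eq:filters}
\begin{gathered}
f-dg=1,\qquad \|f\|_{\mathbb T}\le1,\qquad\|g\|_{\mathbb T}\le\tfrac12,\\
\|df\|_{\mathbb T}\le2,\qquad\|dg\|_{\mathbb T}\le2 .
\end{gathered}
\end{equation}
The factor $d$ magnifies distances within the window by $\tau$, and the bounds on $df$ and $dg$ say that it does not magnify the noise. The identity $f-dg=1$ ensures that the two filters together lose no information about the state. We form
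\begin{equation}\label{eq:Y}
Y_0=\begin{bmatrix}\cH_f(y)\\ \cH_g(y)\end{bmatrix},\qquad
Y_1=\begin{bmatrix}\cH_{df}(y)\\ \cH_{dg}(y)\end{bmatrix}
\end{equation}
and compress the pencil $Y_1-d(z)Y_0$ to size $N\times N$, as in Algorithm~\ref{alg}. The zeros of $\det\Psi_\zeta$ in $W_\zeta$ are point estimates of the poles, and $\hat\Lambda$ is a confidence region. Only the latter uses the noise level $\nu$.

\begin{algorithm}
\caption{Local pencil}\label{alg}
\begin{algorithmic}
\REQUIRE data $y$, integers $N,P,Q,\tau$, noise level $\nu$.
\STATE $\hat V\gets$ the $N$ leading right singular vectors of $\cH_1(y)$
\FOR{each $7\tau$-th root of unity $\zeta$}
\STATE Form $Y_0$ and $Y_1$ as in~\eqref{eq:Y}
\STATE $\hat U\gets$ the $N$ leading left singular vectors of $[Y_0\ \,Y_1]$
\STATE $\Psi_\zeta(z)\gets\hat U^\dag(Y_1-d(z)Y_0)\hat V$
\ENDFOR
\RETURN the pencils $\Psi_\zeta$, their eigenvalues in $W_\zeta$, and
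\STATE $\hat\Lambda=\bigcup_\zeta\{z\in W_\zeta:s_N(\Psi_\zeta(z))\le6\nu\}$.
\end{algorithmic}
\end{algorithm}

\subsection{Computational complexity}

Each of the $7\tau$ windows requires one singular value decomposition of a $2mP\times2nQ$ matrix and one generalised eigenvalue problem of size $N$. With dense linear algebra, the total is $O(L^4(m+n)^3)$ flops. Testing whether a point belongs to $\hat\Lambda$ costs $O(N^3)$. No fine grid search or initial guess is involved.

\section{Performance guarantees}\label{sec:guarantees}

We call $\nu>0$ a \emph{noise level} if
\[
\Big\|\sum_\ell\eta[\ell]\,\xi^{-\ell}\Big\|\le\nu\quad\text{for all }|\xi|=1 .
\]

\begin{theorem}[Performance guarantees for the local pencil]\label{thm:upper}
Let $(A,T,B)$ be any system, let $\nu$ be a noise level with $100\nu\le\chi_{P,Q}$, and put $\Lambda=\Lambda_{P,Q}(60\nu/\tau)$. Then
\begin{equation}\label{eq:upper}
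\spec T\cap\mathbb A_\tau\ \subseteq\ \hat\Lambda\ \subseteq\ \Lambda .
\end{equation}
Furthermore, any disc in $W_\zeta$ whose boundary avoids $\Lambda$ contains as many zeros of $\det\Psi_\zeta$ as eigenvalues of $T$, counted with multiplicity.
\end{theorem}

The same pseudospectrum appears in Theorems~\ref{thm:amb} and~\ref{thm:upper}, which yields the following.

\begin{theorem}[Instance optimality]\label{thm:opt}
Let $L\ge2$ and $\spec T\subseteq\mathbb A_L$. Run Algorithm~\ref{alg} on $3L$ samples with $P=Q=\tau=L$ and a noise level $\nu$, and put $\lambda=120\nu/L$. If $\chi_{L',L'}\ge120\nu$ with $L'=\lceil L/2\rceil$, or if $R_L(\lambda)<1/(7NL)$, then
\[
\spec T\subseteq\hat\Lambda\subseteq\cA_L(\lambda),\qquad d_H(\hat\Lambda,\spec T)\le R_L(\lambda).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:amb} gives $\chi_{L,L}\ge120\nu$ and $\Lambda_{L,L}(60\nu/L)\subseteq\cA_L(\lambda)$. Now apply~\eqref{eq:upper}.
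\end{proof}

By Lemma~\ref{lem:noise} below, we can take $\lambda=360\lambda_0$ if $\|\eta[\ell]\|\le\lambda_0$. Under Gaussian noise we can take $\lambda\sqrt L=O(\sigma\sqrt{m+n+\ln L})$ with high probability. The second alternative in Theorem~\ref{thm:opt} assumes nothing about the signal-to-noise ratio. It says that whenever the data determine the spectrum to within $1/(7NL)$, the algorithm finds it to the accuracy they allow.

The rest of this section proves Theorem~\ref{thm:upper}. We fix $\zeta$, drop the indices $P,Q$, and write
\[
\cK=\begin{bmatrix}\cO f(T)\\ \cO g(T)\end{bmatrix}.
\]
By~\eqref{eq:factor}, $Y_0=\cK\cC+E_0$ and $Y_1=\cK d(T)\cC+E_1$, where $E_0$ and $E_1$ are built from $\eta$. By~\eqref{eq:primal},
\begin{equation}\label{eq:norms}
\|\cC^+v\|\le\|\cO v\|/\chi\quad\text{for all }v .
\end{equation}

\subsection{Bounding the filtered Hankel matrices of the noise}

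\begin{lemma}[Noise]\label{lem:noise}
Any noise level satisfies $\|\cH_h(\eta)\|\le\nu\|h\|_{\mathbb T}$. For $L$ samples with $\|\eta[\ell]\|\le\lambda_0$, we can take $\nu=L\lambda_0$. For Gaussian noise, with probability at least $1-\delta$ we can take
\[
\nu=C\sigma\sqrt{L(m+n+\ln(L/\delta))},
\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Let $\hat\eta(\xi)=\sum_\ell\eta[\ell]\xi^{-\ell}$. Then $a^\dag\cH_h(\eta)b$ is the mean of $h(\xi)(\sum_pa_p^\dag\xi^p)\hat\eta(\xi)(\sum_qb_q\xi^q)$ over the unit circle. The first claim follows from the Cauchy--Schwarz inequality and Parseval's identity, and the second is immediate. In the Gaussian case, Bernstein's inequality for trigonometric polynomials bounds $\max\|\hat\eta\|$ by twice its maximum over the $7L$-th roots of unity. At each root, $\hat\eta$ has i.i.d.\ Gaussian entries of variance $L\sigma^2$. Its norm is therefore $O(\sigma\sqrt{L(m+n+t)})$ with probability $1-e^{-t}$~\cite{vershynin}, and a union bound concludes.
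\end{proof}

With~\eqref{eq:filters} we obtain $\|E_0\|\le\frac{\sqrt5}2\nu$ and $\|E_1\|\le2\sqrt2\nu$. Since $|d(z)|\le2$ on $W_\zeta$, it follows that
\begin{equation}\label{eq:noisebounds}
\|[E_0\ \,E_1]\|\le4\nu,\qquad\|E_1-d(z)E_0\|\le5.1\nu\ \text{ on }W_\zeta .
\end{equation}

\subsection{Properties of the signal subspaces}

\begin{lemma}[Compression]\label{lem:compress}
The matrices $\hat U^\dag\cK$ and $\cC\hat V$ are invertible, and $s_N(\hat U^\dag\cK S\cC\hat V)\ge0.99\,s_N(\cK S\cC)$ for every $S$.
\end{lemma}

\begin{proof}
Let $Z=\cK[\cC\ \,d(T)\cC]$. Given $v$, define
\[
c=\begin{bmatrix}\cC^+f(T)v\\-\cC^+g(T)v\end{bmatrix}.
\]
The identity $f-dg=1$ gives $[\cC\ \,d(T)\cC]c=v$, and~\eqref{eq:norms} gives $\|c\|\le\|\cK v\|/\chi$. In particular, $\cK$ is injective and $\cK v=Zc$. As $Z$ has rank $N$, the $(N+1)$-th singular value of $[Y_0\ \,Y_1]$ is at most $4\nu$. Hence $\|(1-\hat U\hat U^\dag)Z\|\le8\nu$, and
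\[
\|(1-\hat U\hat U^\dag)\cK v\|\le8\nu\|c\|\le0.08\|\cK v\| .
\]
Thus $\|\hat U^\dag\cK v\|\ge0.996\|\cK v\|$ for all $v$. In the same way, $\|\cO\cC(1-\hat V\hat V^\dag)\|\le2\nu$ gives $\|w^\dag\cC\hat V\|\ge0.999\|w^\dag\cC\|$ for all $w$. The min--max principle, applied on each side, yields the claim.
\end{proof}

\begin{lemma}[Removing the filters]\label{lem:filter}
Let $z\in W_\zeta$ and $a=s_N(\cK(d(T)-d(z))\cC)$. If $a\le\chi/2$, then $z\in\Lambda_{P,Q}(2\sqrt5\,a/\tau)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:primal} there is a $v$ with $\|\cC^+v\|=1$ such that $u=(d(T)-d(z))v$ has $\|\cK u\|=a$. Put
\[
v'=(f(T)-d(z)g(T))v .
\]
From $f-dg=1$ we get $v'-v=g(T)u$. So~\eqref{eq:norms} gives $\|\cC^+(v'-v)\|\le a/\chi\le\frac12$, and $\|\cC^+v'\|\ge\frac12$. Since $d(T)-d(z)=\tau(T-z)/\zeta$,
\[
\tau\|\cO(T-z)v'\|=\|\cO f(T)u-d(z)\cO g(T)u\|\le\sqrt5\,a .
\]
A second application of~\eqref{eq:primal} finishes the proof.
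\end{proof}

\subsection{Guarantees for the spectrum}

Write $\Psi_\zeta(z)=\Psi^0(z)+\Psi^1(z)$, where
\[
\Psi^0(z)=\hat U^\dag\cK(d(T)-d(z))\cC\hat V .
\]
By~\eqref{eq:noisebounds}, $\|\Psi^1(z)\|\le5.1\nu$ on $W_\zeta$. At an eigenvalue of $T$ the matrix $\Psi^0$ is singular, which proves the first inclusion in~\eqref{eq:upper}.

Suppose that $z\in W_\zeta$ and $s_N(\Psi^0(z))\le11.1\nu$. Lemma~\ref{lem:compress} gives $a\le12\nu\le\chi/2$, so $z\in\Lambda$ by Lemma~\ref{lem:filter}. This covers every point with $s_N(\Psi_\zeta(z))\le6\nu$ and proves the second inclusion.

It also shows that $\Psi^0+t\Psi^1$ is invertible on $W_\zeta\setminus\Lambda$ for all $t\in[0,1]$. By the argument principle, the number of zeros of its determinant in a disc whose boundary avoids $\Lambda$ does not depend on $t$. At $t=0$ the determinant is a non-zero multiple of $\det(T-z)$. This completes the proof of Theorem~\ref{thm:upper}. \hfill$\square$

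\section{Resolution limits}\label{sec:limits}

We now take $T=\diag(e^{i\omega_k})$ with real frequencies $\omega_k$. An \emph{arc of $K$ cells} is a closed arc of length $2\pi K/L$, where $K\in[0,L]$ is real.

\begin{theorem}[Sharp density threshold]\label{thm:density}
For every $\varepsilon\in(0,1)$ there are $c,C>0$, depending only on $\varepsilon$, with the following properties.

(a) \emph{Below the threshold.} Let $L\ge C$ and $\min(m,n)\ge C\ln^3(L(m+n))$. Suppose that, for every $K$, each arc of $K$ cells contains at most
\begin{equation}\label{eq:density}
(1-\varepsilon)D_*K+\varepsilon\min(m,n)/13
\end{equation}
frequencies, counted with multiplicity. Let $A$ and $B$ have i.i.d.\ circular Gaussian entries of variance $1/m$ and $1/n$, respectively. Then, with probability at least $1-2/L$, every simple pole has $\gamma_L\le CL^{-3/2}$, and for every noise level $\nu\le cL$, Algorithm~\ref{alg} with the parameters~\eqref{eq:params} achieves
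\[
d_H(\hat\Lambda,\spec T)\le C\nu/L^2 .
\]

(b) \emph{Above the threshold.} Let $m,n\ge1$, and let the poles be distinct. Let $A$ and $B$ be arbitrary, with the columns of $A$ and the rows of $B$ of norm at most one. Suppose that some arc of $K\ge C\ln(2\min(m,n))$ cells contains at least $(1+\varepsilon)D_*K$ frequencies. Then one of them has
\[
\gamma_L\ge e^{cK}L^{-3/2}.
\]
\end{theorem}

Under Gaussian noise, the error in part (a) is $O(\sigma\sqrt{m+n+\ln L}\,L^{-3/2})$. The number of frequencies may be as large as $(1-\varepsilon)D_*L$, and exact degeneracies are allowed.

The value of $D_*$ has a simple origin. At a density of $D$ frequencies per cell, $\cO_P$ needs $P\approx DL/m$ samples to distinguish all states, and $\cC_Q$ needs $Q\approx DL/n$. Both fit into the record exactly when $D<D_*$. The difficulty in part (b) is that the poles that are hard to observe need not be those that are hard to excite. Appendix~\ref{app:above} shows that some pole is nevertheless hard on both counts together.

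The constant in part (b) cannot be lowered for any $m$ and $n$. Take as poles the $N$-th roots of unity, where $mn$ divides $N$ and $N\le(1-\varepsilon)D_*L$. Let the columns of $A$ and the rows of $B$ cycle through the coordinate vectors. Then $\cO_P$ is a direct sum of $m$ Fourier matrices with $N/m$ equispaced nodes each, so $s_N(\cO_P)^2\ge P/2$ for $P\ge N/m$, and similarly for $\cC_Q$. With the parameters~\eqref{eq:params}, the conclusion of part (a) follows from Theorems~\ref{thm:crb} and~\ref{thm:upper}.

Our last result describes the opposite regime, in which all frequencies lie deep inside one cell.

\begin{theorem}[Cluster exponent]\label{thm:cluster}
Fix distinct reals $\theta_1,\dots,\theta_N$, let $\omega_k=\omega_0+\Delta\theta_k$ and $\srf=1/(\Delta L)$, and put
\[
E=\lceil N/m\rceil+\lceil N/n\rceil-2 .
\]
There are $c,C>0$, depending only on $A$, $B$ and $\theta$, such that the following holds for $L\ge6N$ and $\srf\ge C$.

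(a) If $(A,B)$ lies outside a proper algebraic subset that depends only on $\theta$, then every pole has
\[
c\,\srf^E L^{-3/2}\le\gamma_L\le C\,\srf^E L^{-3/2}.
\]
For every noise level $\nu\le cL\,\srf^{-E}$, Algorithm~\ref{alg} with $P=Q=\tau=\lfloor L/3\rfloor$ achieves $d_H(\hat\Lambda,\spec T)\le C\,\srf^E\nu/L^2$.

(b) For arbitrary $A$ and $B$, some pole has $\gamma_L\ge c\,\srf^{N/m+N/n-2}L^{-3/2}$.
\end{theorem}

\section{Discussion}

Both resolution limits depend on the channels through $1/m+1/n$. Adding columns alone can therefore at most double the scalar critical density, whereas a square array multiplies it by its side length. The lower bounds also hold in the undamped model for the real signals described after Theorem~\ref{thm:crb}, since their proofs are unaffected by multiplying the rows of $B$ by phases. For general complex amplitudes, knowing that the poles are undamped can help, and we do not determine by how much.

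In the setting of ref.~\cite{fer}, with $A$ and $B$ square and merely invertible, we have $\Sigma\ge\sqrt{PQ}\,s_N(A)s_N(B)$. Theorem~\ref{thm:crb} then shows that the true Cram\'er--Rao bound of every simple frequency scales as $L^{-3/2}$, uniformly in the spacing. Theorem~\ref{thm:upper} attains this rate in Hausdorff distance up to a factor $\sqrt{N+\ln L}$.

Some limitations remain. Theorem~\ref{thm:opt} compares records of lengths $3L$ and $L$, and for large clusters this is weaker than a comparison at equal length. Under Gaussian noise it loses a factor $\sqrt{m+n+\ln L}$ in the noise strength. Strongly damped poles may be present in Theorems~\ref{thm:crb} and~\ref{thm:upper}, but we do not claim to estimate them optimally. We also do not know whether Theorem~\ref{thm:density}(a) has a counterpart for a bounded number of random channels. Finally, the constants have not been optimised, and we have not tested the algorithm numerically.

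\section{Conclusions}

What a noisy matrix time-series reveals about its weakly damped poles is described by a single object, the Hankel pseudospectrum. No method can resolve it, and a pencil built from two filters localises the poles to within it. Evaluating it shows that $m\times n$ data resolve $mn/(m+n)$ frequencies per Rayleigh cell, and that a generic cluster of $N$ frequencies costs $\lceil N/m\rceil+\lceil N/n\rceil-2$ powers of the super-resolution factor. Scalar super-resolution and gap-free estimation from square matrices are the two ends of this law.

\onecolumn
\appendices

\section{Proof of Theorem~\ref{thm:density}(a)}\label{app:below}

We use the following result of Bandeira, Boedihardjo and van Handel~\cite[Sec.~2.1]{bbvh}. Let $Z=Z_0+\sum_\alpha g_\alpha Z_\alpha$, with Hermitian $q\times q$ matrices $Z_0,Z_\alpha$ and independent standard real Gaussians $g_\alpha$. Let $Z_{\rm free}=Z_0\otimes1+\sum_\alpha Z_\alpha\otimes s_\alpha$, where $(s_\alpha)$ is a free semicircular family. Put $\varsigma^2=\|\sum_\alpha Z_\alpha^2\|$ and $\upsilon^2=\sup_{\|M\|_F\le1}\sum_\alpha|\tr Z_\alpha M|^2$. Then, with probability at least $1-e^{-t^2}$, every eigenvalue of $Z$ lies within
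\begin{equation}\label{eq:bbvh}
C_0\big(\sqrt{\upsilon\varsigma}\,(\ln q)^{3/4}+\upsilon t\big)
\end{equation}
of $\spec Z_{\rm free}$, where $C_0$ is universal.

We choose
\begin{equation}\label{eq:params}
P=\Big\lceil\Big(1-\frac\varepsilon2\Big)\frac{nL}{m+n}+\frac{\varepsilon L}8\Big\rceil,\qquad
Q=\Big\lceil\Big(1-\frac\varepsilon2\Big)\frac{mL}{m+n}+\frac{\varepsilon L}8\Big\rceil,\qquad
\tau=\Big\lceil\frac{\varepsilon L}8\Big\rceil ,
\end{equation}
whose sum is at most $L$ for $L\ge24/\varepsilon$. We will show that $s_N(\cO_P)\ge\varepsilon\sqrt P/16$ with probability at least $1-1/L$. The same argument applies to $\cC_Q^T$, so that $\Sigma\ge\varepsilon^3L/2048$. Since $\kappa_{P,Q}\le1/\Sigma$ for diagonal $T$, both claims then follow from~\eqref{eq:crb}, \eqref{eq:upper} and~\eqref{eq:diag}.

\emph{A large sieve bound.} We adapt Gallagher's argument~\cite{gallagher}. Write~\eqref{eq:density} as $DK+\mu$. Let $G(\omega)=|\sum_{p\in[P]}c_pe^{ip\omega}|^2$ with $\|c\|=1$. Then $\int_0^{2\pi}G=2\pi$ and $\min G\le1$. Centring the exponents and using the Cauchy--Schwarz inequality gives $\int_0^{2\pi}|G'|\le2\pi(P-1)$. Each set $\{G>t\}$ is a finite union of arcs, and the number of arcs integrates over $t>0$ to $\min G+\frac12\int|G'|$. Applying~\eqref{eq:density} to each arc and integrating over $t$ gives
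\[
\sum_kG(\omega_k)\le DL+\mu\big(1+\pi(P-1)\big)\le DL+\pi\mu P .
\]
The unit vectors $\phi_k=P^{-1/2}(e^{ip\omega_k})_{p\in[P]}$ therefore satisfy
\begin{equation}\label{eq:sieve}
\Big\|\sum_k\phi_k\phi_k^\dag\Big\|\le\frac{DL}P+\pi\mu\le\Big(1-\frac\varepsilon2\Big)m+\frac{\varepsilon m}4=\Big(1-\frac\varepsilon4\Big)m .
\end{equation}

\emph{The free model.} We have $X:=\cO_P/\sqrt P=\sum_\alpha g_\alpha X_\alpha$, where $X_\alpha$ runs over the matrices $u(2m)^{-1/2}(\phi_k\otimes e_j)e_k^T$, with $u\in\{1,i\}$, $j$ indexing the channels and $k$ the frequencies. These satisfy $\sum X_\alpha^\dag X_\alpha=1$ and, by~\eqref{eq:sieve}, $\|\sum X_\alpha X_\alpha^\dag\|\le1-\varepsilon/4$. Realise $s_\alpha=J_\alpha+J_\alpha^\dag$ with the creation operators on full Fock space, for which $J_\alpha^\dag J_\beta=\delta_{\alpha\beta}$. Then $\sum X_\alpha\otimes J_\alpha$ is an isometry, and $\sum X_\alpha\otimes J_\alpha^\dag$ has norm at most $\sqrt{1-\varepsilon/4}$. Their sum $X_{\rm free}$ thus obeys $X_{\rm free}^\dag X_{\rm free}\ge b^2$ with $b=\varepsilon/8$.

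\emph{Transfer to $X$.} Consider
\[
Z=\begin{bmatrix}0&X^\dag\\X&-1\end{bmatrix}.
\]
By a Schur complement, a number $\lambda>-1$ lies in $\spec Z$ exactly when $\lambda(1+\lambda)\in\spec(X^\dag X)$, and likewise in the free model. So $Z_{\rm free}$ has no spectrum in $(-1,b^2/2)$. The Hermitian dilations $Z_\alpha$ of the $X_\alpha$ are mutually orthogonal with $\|Z_\alpha\|_F^2=1/m$. Hence $\upsilon=m^{-1/2}$, while $\varsigma=1$ and $q=N+mP\le3mL$. With $t^2=\ln L$, the assumption on $m$ makes~\eqref{eq:bbvh} smaller than $b^2/4$. Then $Z$ has no eigenvalue in $[0,b^2/4]$, which implies $X^\dag X\ge b^2/4$, as required. \hfill$\square$

\section{Proof of Theorem~\ref{thm:density}(b)}\label{app:above}

Keep $M=\lceil(1+\varepsilon)D_*K\rceil$ of the frequencies in the arc. All vectors below are supported on these, so we discard the other coordinates. Since $M\le3\min(m,n)K$, choosing $C$ large makes $K$ large and $\ln(2M)/K$ small, to any extent that depends only on $\varepsilon$. We use this without further mention. Set
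\[
I=\lceil20/\varepsilon\rceil,\qquad h=\lceil L/I\rceil,\qquad\alpha=1/(3I^2),
\]
so that $h\le\varepsilon L/10$ and $L\le Ih\le2L$. For $0\le i\le I$ let $O_i=\cO_{ih}/\sqrt L$, with $O_0=0$. Then $\|O_i\|\le\sqrt{2M}$. Let $k_i(\delta)$ be the number of its $M$ singular values, zeros included, that are at most $\delta$. Primes denote the same objects built from $\cC_{ih}^T$, that is, with $(A,m)$ replaced by $(B^T,n)$.

\emph{Step 1: few singular values are large.} We claim that, for some $c_0>0$ depending only on $\varepsilon$,
\begin{equation}\label{eq:prolate}
k_i(e^{-c_0K})\ge M-mK(ih/L+1/I).
\end{equation}
Centre the arc at zero, and put $t=ih$, $b=1/(7I)$ and $\Pi=t+2bL$. Let $\psi$ be the indicator of $[-bL,t+bL]$ convolved with the centred Gaussian density of standard deviation $L/\sqrt K$. Its translates by multiples of $\Pi$ sum to one. On $[0,t]$, the $\Pi$-periodisation of $\psi(\ell)e^{i\omega\ell}$ therefore differs from $e^{i\omega\ell}$ by at most $2(1-\psi)\le4e^{-b^2K/2}$.

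The Fourier coefficient of this periodisation at $\xi\in(2\pi/\Pi)\mathbb Z$ has modulus at most $\exp(-(\xi-\omega)^2L^2/(2K))$. For $|\omega|\le\pi K/L$, the coefficients with $|\xi|>\pi(1+b)K/L$ have absolute sum $O_b(e^{-b^2K/2})$. At most $(1+b)K\Pi/L+1\le K(t/L+1/I)$ values of $\xi$ remain, and they do not depend on $\omega$. So every column of $O_i$ lies within $O_b(e^{-b^2K/2})$ of one subspace of dimension at most $mK(t/L+1/I)$. This proves~\eqref{eq:prolate} with $c_0=b^2/4$.

\emph{Step 2: choice of a scale.} Let $\delta_0=e^{-c_0K}$ and $\delta_{j+1}=\delta_j^{\alpha/4}$. The sum $\sum_{i=1}^I(k_i(\delta_j)+k_i'(\delta_j))$ is non-decreasing in $j$ and at most $2IM$. In one of the first $\lceil2I/\alpha\rceil$ steps it thus grows by at most $\alpha M$. We obtain a $\delta\in[e^{-c_0K},e^{-c_1K}]$, with $c_1>0$ depending only on $\varepsilon$, such that $\theta=\delta^{1/4}$ and $k_i=k_i(\delta)$ satisfy
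\begin{equation}\label{eq:scale}
k_i(\theta^\alpha)\le k_i+\alpha M,\qquad 5M\delta^{1/12}\le1,\qquad\ln(1+2M)\le\alpha\ln\theta^{-2},
\end{equation}
and likewise for $k_i'$. The \emph{unresolved} indices at stage $i$ are
\[
U_i=\{j:\ |v_j|>\delta^{1/3}\text{ for some }v\text{ with }\|v\|\le1,\ \|O_iv\|\le\delta\}.
\]
These sets decrease with $i$, and $U_0$ contains all $M$ indices.

\emph{Step 3: many indices are unresolved.} We claim that, for $1\le i<I$,
\begin{equation}\label{eq:support}
|U_i|\ge(i+1)k_i-ik_{i+1}-M/I .
\end{equation}
Fix $U=U_i$, let $O_{s,U}$ consist of the columns of $O_s$ in $U$, and define
\[
\Phi(s)=\ln\det(1+\theta^{-2}O_{s,U}^\dag O_{s,U})\big/\ln\theta^{-2}.
\]
The function $\Phi$ is concave. To see this, restrict $A$ and $T$ to $U$ and let $G_t=\cO_t^\dag\cO_t$. Because $T$ is unitary, for $\lambda>0$ we have
\[
\frac{\det(1+\lambda G_{t+1})}{\det(1+\lambda G_t)}=\det\Big(1+\lambda A\Big(1+\lambda\sum_{k=1}^tT^kA^\dag AT^{-k}\Big)^{-1}A^\dag\Big),
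\]
and the right side is non-increasing in $t$. Since $\Phi(0)=0$, it follows that $(i+1)\Phi(i)\ge i\Phi(i+1)$.

There is a $k_i$-dimensional space on which $\|O_iv\|\le\delta\|v\|$. For a unit vector $v$ in it, the restriction $v_U$ satisfies $\|v-v_U\|\le\sqrt M\delta^{1/3}\le\frac12$. Hence $\|O_iv_U\|\le\delta+\sqrt2M\delta^{1/3}\le\theta/2\le\theta\|v_U\|$. So $O_{i,U}$ has at least $k_i$ singular values that are at most $\theta$. By~\eqref{eq:scale}, each of these contributes at most $\alpha$ to $\Phi(i)$, and each other one at most $1+\alpha$. Therefore
\[
\Phi(i)\le|U|-k_i+\alpha M .
\]
On the other hand, by~\eqref{eq:scale} and the min--max principle, at most $k_{i+1}+\alpha M$ singular values of $O_{i+1,U}$ are at most $\theta^\alpha$. Each remaining one contributes at least $1-\alpha$, so
\[
\Phi(i+1)\ge|U|-k_{i+1}-2\alpha M .
\]
Inserting both bounds into $(i+1)\Phi(i)\ge i\Phi(i+1)$ and using $(3i+1)\alpha\le1/I$ proves~\eqref{eq:support}.

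\emph{Step 4: one pole is hard on both sides.} Let $p_j=h\max\{i:j\in U_i\}$, and define $q_j$ from the sets $U_i'$. We show that $p_j+q_j\ge L$ for some $j$. This is clear if $U_I$ or $U_I'$ is non-empty. Otherwise $k_I=0$, since every unit vector has a coordinate of modulus at least $M^{-1/2}>\delta^{1/3}$. Summing~\eqref{eq:support} then gives
\[
\sum_jp_j/h=\sum_{i=1}^{I-1}|U_i|\ge2\sum_{i=1}^Ik_i-M .
\]
Put $a=ML/(mKh)$. By~\eqref{eq:prolate} and $1/I\le h/L$, we have $k_i\ge(M/a)(a-1-i)$. As $k_I=0$, this forces $a\le I+1$. Consequently,
\[
2\sum_{i=1}^Ik_i\ge\frac{2M}a\sum_{i\ge1}(a-1-i)_+\ge\frac Ma(a-2)_+^2\ge M(a-4).
\]
The average of $p_j$ is thus at least $h(a-5)=ML/(mK)-5h$. Adding the corresponding bound for $q_j$, the average of $p_j+q_j$ is at least $ML/(D_*K)-10h\ge L$.

\emph{Step 5: the variation.} For this $j$, take $v$ and $w$ of norm at most one with $|v_j|,|w_j|>\delta^{1/3}$ and $\|\cO_{p_j}v\|,\|w^T\cC_{q_j}\|\le\delta\sqrt L$. The variation $\dot T=vw^T$ moves the $j$-th pole by $|v_jw_j|>\delta^{2/3}$. For $\ell\in[L]$, each term of~\eqref{eq:conv} has $p<p_j$ or $q<q_j$, and all of its factors have norm at most $\sqrt M$. The Cauchy--Schwarz inequality gives $\|\dot x[\ell]\|_F\le2\sqrt M\delta L$. Hence
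\[
\gamma_L\ge\frac{\delta^{-1/3}}{2\sqrt M}\,L^{-3/2}\ge\delta^{-1/4}L^{-3/2}\ge e^{c_1K/4}L^{-3/2}.
\]
\hfill$\square$

\section{Proof of Theorem~\ref{thm:cluster}}\label{app:cluster}

We may assume $\omega_0=0$. Let $\Theta=\diag(\theta_k)$, and let $V_t$ be the matrix with block rows $A,A\Theta,\dots,A\Theta^{t-1}$. We argue for $A$; the argument for $B^T$ is the same. Everything follows from the expansion
\begin{equation}\label{eq:taylor}
AT^\ell v=\sum_{k\ge0}\frac{(i\Delta\ell)^k}{k!}A\Theta^kv .
\end{equation}
If $V_tv=0$, it gives $\|\cO_Lv\|\le C\sqrt L\,\srf^{-t}\|v\|$. Suppose that the kernel of $V_t$ contains a vector with non-zero $j$-th entry, and that the same holds for $B^T$ with $t'$ in place of $t$. Then~\eqref{eq:rankone} shows that the $j$-th pole has
\begin{equation}\label{eq:clusterlower}
\gamma_L\ge c\,\srf^{t+t'}L^{-3/2}.
\end{equation}

\emph{Part (a).} Let $a=\lceil N/m\rceil$. For generic $A$, every submatrix of $V_t$ formed by a set of columns has maximal rank, for each $t\le N$. Indeed, each of these finitely many conditions is the non-vanishing of some minor. It is met by letting the chosen columns of $A$ cycle through the coordinate vectors, which produces a direct sum of Vandermonde matrices.

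In particular, $V_{a-1}$ has $m(a-1)\le N-1$ rows and keeps full row rank when any one column is deleted. Its kernel therefore contains a vector with non-zero $j$-th entry for every $j$, and~\eqref{eq:clusterlower} gives the lower bound.

Also, $V_a$ is injective. For a unit vector $v$, the terms $k<a$ of~\eqref{eq:taylor} form a polynomial in $\ell/P$ with a coefficient of norm at least $c(\Delta P)^{a-1}$. On polynomials of degree below $N$, the root mean square over the points $\ell/P$, $\ell\in[P]$, is equivalent to the coefficient norm, uniformly in $P\ge N$. This is because the Gram matrices are positive definite and converge to a Hilbert matrix. The remaining terms of~\eqref{eq:taylor} are $O((\Delta P)^a)$. For large $\srf$ we conclude that $s_N(\cO_P)\ge c\sqrt P(\Delta P)^{a-1}$. Thus $\Sigma\ge cL\,\srf^{-E}$, and the upper bounds follow from~\eqref{eq:crb}, \eqref{eq:upper} and~\eqref{eq:diag}.

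\emph{Part (b).} This is the exact version of Steps 3 and 4 above. Let $k_t=\dim\ker V_t$, and let $U_t$ be the union of the supports of the vectors in $\ker V_t$. If $k_N>0$, the Cayley--Hamilton theorem and~\eqref{eq:rankone} give $\gamma_L=\infty$ for some pole. So assume $k_N=0$.

Restrict $V_s$ to the columns in $U_t$. The rank of this block Krylov matrix is concave in $s$ and vanishes at $s=0$. It equals $|U_t|-k_t$ at $s=t$, and $|U_t|-k_{t+1}$ at $s=t+1$. Hence $|U_t|\ge(t+1)k_t-tk_{t+1}$, and
\[
\sum_{t\ge1}|U_t|\ge2\sum_{t\ge1}k_t\ge2\sum_{t\ge1}(N-mt)_+\ge N(N/m-1).
\]
The average over $j$ of $\max\{t:j\in U_t\}$ is therefore at least $N/m-1$. Adding the corresponding bound for $B^T$, we find a $j$ for which~\eqref{eq:clusterlower} holds with $t+t'\ge N/m+N/n-2$. \hfill$\square$

\end{document}
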